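\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Explicit chiral generators for finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leemans and Liebeck showed that each non-abelian finite simple group other than $PSL_2(q)$, $PSL_3(q)$, $PSU_3(q)$ and $A_7$ is the automorphism group of a chiral polyhedron. We give a simpler proof. For the groups of Lie type of rank at least two, with three small exceptions, we write the generators down and check them without using maximal subgroups, estimates for numbers of involutions, or a computer.
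\end{abstract}
\maketitle

\section{Introduction}\label{intro}

An abstract polyhedron is a partially ordered set modelled on the vertices, edges and faces of a convex polyhedron; the axioms can be found in \cite{MS}. Its maximal chains are its \emph{flags}. The polyhedron is \emph{regular} when all flags are equivalent under automorphisms. It is \emph{chiral} when the flags form two orbits, and flags that differ in a single element are never equivalent.

Both notions translate into statements about generators. Regular polyhedra lead to triples of involutions of which two commute, and the simple groups generated in this way are known through work of Nuzhin and others (see \cite{Jones} for the list). By Schulte and Weiss \cite{SW}, a simple group is the automorphism group of a chiral polyhedron precisely when it has generators as in the following theorem.

\begin{theorem}[Leemans and Liebeck \cite{LL}]\label{main}
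Every non-abelian finite simple group $G$ other than $A_7$, $PSL_2(q)$, $PSL_3(q)$ and $PSU_3(q)$ has elements $x,t$ such that
\begin{itemize}
\item[(i)] $x$ and $t$ generate $G$;
\item[(ii)] $t$ has order $2$;
\item[(iii)] no automorphism of $G$ inverts $x$ and fixes $t$.
\end{itemize}
\end{theorem}

We call an automorphism that inverts $x$ and fixes $t$ a \emph{mirror} of $(x,t)$, and a pair satisfying (i)--(iii) a \emph{chiral pair}. Given (i) and (ii), a mirror has order $2$, so (iii) agrees with the condition in \cite{LL}. The excluded groups have no chiral pairs; see \cite{Jones}. The theorem has been applied to edge-transitive maps \cite{Jones} and to hypermaps \cite{LS}, and the proportion of chiral maps for alternating groups is studied in \cite{CT}.

The only earlier proof we know is that of \cite{LL}. For $G$ of Lie type, it takes $x$ to generate a large torus and finds $t$ by counting. This needs the maximal overgroups of $x$, the centralizers of the automorphisms inverting $x$, and upper and lower bounds for numbers of involutions. Several families need sharper bounds, and some twenty classical groups and many sporadic groups are left to a computer search.

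Our $x$ is instead the product of a semisimple element and a unipotent element that commute. Both factors are powers of $x$. Hence they and their conjugates under $t$ lie in $\la x,t\ra$, and a mirror must invert them all. For a suitable $t$, a few conjugations and commutators of these elements produce root subgroups that generate $G$, and the same calculation rules out a mirror. The method covers all the groups of Lie type in the theorem whose (twisted) rank is at least two, except $G_2(3)$, $G_2(4)$ and ${}^2F_4(2)'$. Two of these, and twenty sporadic groups, are handled by a short lemma that turns a known generating pair into a chiral one.

Combining a root element with a commuting torus element in one generator is an old device, going back to Steinberg \cite{St}. The obstruction in Lemma~\ref{field}(i) is the one behind the chirality of the regular embeddings of complete graphs \cite{JJ}. Three parts of the proof are not new. The generators of the alternating groups are due to Jones (see \cite[Section 5]{LL}). For the Suzuki and small Ree groups and four individual groups we keep the counting argument of \cite{LL}. For three sporadic groups we use an element that no automorphism inverts, as in \cite{BJNS,LL}.

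After the lemmas of Section~\ref{prelim}, we treat the exceptional groups in Section~\ref{excep}, the classical groups in Section~\ref{class}, the alternating groups in Section~\ref{alt} and the sporadic groups in Section~\ref{spor}.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a non-abelian finite simple group, $t$ is an involution and $X=\la x,t\ra$. Groups act on the right, and $q$ is a power of the prime $p$. We use the first lemma constantly, usually without mention.

\begin{lemma}\label{powers}
If $x=mu$, where $m$ and $u$ commute and have coprime orders, then $m,u,m^t,u^t$ lie in $X$ and are inverted by every mirror of $(x,t)$.
\end{lemma}

\begin{proof}
Both $m$ and $u$ are powers of $x$.
\end{proof}

\begin{lemma}\label{roots}
Suppose $G=\la y,t\ra$ with $y$ of order $3$. Then $G$ has a chiral pair if $C=C_G(y)$ satisfies one of the following conditions:
\begin{itemize}
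\item[(i)] $C$ has a non-abelian $3'$-subgroup;
\item[(ii)] $C$ has $3'$-elements $c,d$ with $[c^2,d]\ne1$;
\item[(iii)] $C$ is insoluble.
\end{itemize}
\end{lemma}

\begin{proof}
For every $3'$-element $c\in C$, the pair $(yc,t)$ generates $G$. Suppose each of these pairs has a mirror. All the mirrors invert $y$ and fix $t$, so they are equal to one automorphism $\alpha$, which inverts every $3'$-element of $C$. This excludes (i). Applying $\alpha$ to $d^c$ gives $d^c=d^{c^{-1}}$, which excludes (ii). Finally let $N$ be generated by the $3'$-elements of $C$. As (ii) fails, the elements of order prime to $6$ are central in $N$. So $N/Z(N)$ is a $\{2,3\}$-group and $C/N$ is a $3$-group, and $C$ is soluble.
\end{proof}

The next lemma is the principle on which \cite{LL} is based.

\begin{lemma}\label{count}
The pair $(x,t)$ is chiral if $t$ lies in no maximal subgroup containing $x$, and in no subgroup $C_G(\alpha)$ with $\alpha\in\Aut(G)$ an involution inverting $x$.
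\end{lemma}

\begin{proof}
The first condition gives $X=G$. A mirror would therefore be an involution, against the second condition.
\end{proof}

Let $m$ act on $\F_N$ as multiplication by $\lambda$. This $\F_p\la m\ra$-module is irreducible exactly when $\F_p(\lambda)=\F_N$, and two such irreducible modules are isomorphic exactly when their multipliers are Galois conjugate. A direct sum of non-isomorphic irreducible modules is generated by any vector whose components are all non-zero.

\begin{lemma}\label{field}
Let $\lambda\in\F_N^*$ have order $k$.
\begin{itemize}
\item[(i)] If $k>N^{1/2}+1$, then $\F_p(\lambda)=\F_N$ and $\lambda$ is not Galois conjugate to $\lambda^{-1}$. Hence if $m\in G$ acts as $\lambda$ on a subgroup $R\cong\F_N$, then no automorphism of $G$ normalizes $R$ and inverts $m$.
\item[(ii)] If $N$ is a square, $k$ divides $N^{1/2}+1$ and $k>N^{1/6}+1$, then $\F_p(\lambda)=\F_N$.
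\end{itemize}
\end{lemma}

\begin{proof}
(i) Proper subfields have at most $N^{1/2}$ elements. A field automorphism inverting $\lambda$ would have order $2$, so $k$ would divide $N^{1/2}+1$.

(ii) The automorphism of order $2$ inverts $\lambda$, so it is non-trivial on $\F_p(\lambda)=\F_{N_0}$. Thus $N$ is an odd power of $N_0$, and $k\le N_0^{1/2}+1$. This forces $N=N_0$.
\end{proof}

For root subgroups $U_\gamma$ and the elements $n_\gamma(c)$, $h_\gamma(c)$ we follow \cite{Car}. Recall that a simple group of Lie type is generated by the unipotent radicals of any two opposite proper parabolic subgroups, because they generate a normal subgroup.

\section{Proof of Theorem \ref{main} for the exceptional groups}\label{excep}

We postpone $G_2(3)$, $G_2(4)$ and ${}^2F_4(2)'$ to Section~\ref{spor}. The groups $G_2(2)'\cong PSU_3(3)$ and ${}^2G_2(3)'\cong PSL_2(8)$ are excluded from the theorem.

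If $\gamma_1,\dots,\gamma_k$ are roots whose subgroups $\la U_{\pm\gamma_i}\ra$ commute, and $\delta$ is a root with every $\la\gamma_i,\delta^\vee\ra$ odd, then $h_\delta(-1)$ inverts each $n_{\gamma_i}(c_i)$. Hence
\begin{equation}\label{inv}
n_{\gamma_1}(c_1)\cdots n_{\gamma_k}(c_k)\,h_\delta(-1)
\end{equation}
is an involution, which permutes the root subgroups as the product of the reflections in the $\gamma_i$. We take $c_i=1$ unless stated otherwise.

\subsection{The groups $E_6(q)$, $E_7(q)$ and $E_8(q)$}
Take vectors $\e_1,\dots,\e_9$ with $(\e_i,\e_j)=\delta_{ij}-\frac19$. The root system $E_r$ is generated by the roots $\e_i-\e_j$ with $i,j\le r$, together with any one root $\e_i+\e_j+\e_k$ with $i<j<k\le r$. Write $U_{ij}$ for $U_{\e_i-\e_j}$. Let $t$ be the involution \eqref{inv} for the roots
\[
\e_1-\e_4,\qquad \e_1+\e_4+\e_5,\qquad \e_2+\e_3+\e_5,
\]
with $\delta=\e_1-\e_2$. It makes the interchanges
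\begin{equation}\label{swap}
\begin{gathered}
\e_1-\e_2\leftrightarrow\e_3-\e_1,\qquad \e_4-\e_1\leftrightarrow\e_1-\e_4,\\
\e_6-\e_2\leftrightarrow\e_3+\e_5+\e_6 .
\end{gathered}
\end{equation}
Let $m$ be a Singer cycle, of order $(q^{r-2}-1)/(q-1)$, in the group $SL_{r-2}(q)$ on the indices $3,\dots,r$. Choose $1\ne u\in U_{12}$ and put $x=mu$.

By Lemma~\ref{field}(i), $m$ is irreducible on $R=\prod_{i\ge3}U_{i1}$ and on $R^-=\prod_{i\ge3}U_{1i}$. Since $u^t\in U_{31}$, its $\la m\ra$-conjugates generate $R$. A mirror would therefore normalize $R$ and invert $m$, which the same lemma forbids.

Next, $X$ contains $R$, hence $U_{41}^t=U_{14}$, and hence $R^-$. It then contains $U_{31}^t=U_{12}$ and $U_{13}^t=U_{21}$, and so every $U_{ij}$. The last interchange in \eqref{swap} puts $U_{\pm(\e_3+\e_5+\e_6)}$ in $X$. Thus $X=G$.

\subsection{The groups $F_4(q)$ and ${}^2E_6(q)$}
Both have a root system of type $F_4$, with long roots $\pm\e_i\pm\e_j$ in an orthonormal basis. We regard $F_4(q)$ as the subgroup of ${}^2E_6(q)$ obtained by restricting the parameters of short root elements from $\F_{q^2}$ to $\F_q$. Let $D\cong SL_3(q)$ be the subgroup of $F_4(q)$ belonging to the short roots perpendicular to $\e_1-\e_2$ and $\e_2-\e_3$. Let $m\in D$ be a Singer cycle, with eigenvalue $\lambda$ of order $q^2+q+1$. For $\{i,j,k\}=\{1,2,3\}$ put
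\[
\Delta_i=\{\e_i-\e_4,\ \e_i+\e_4,\ -\e_j-\e_k\}.
\]
Each $\Delta_i$ spans a subsystem $C_3$. In the corresponding subgroup $Sp_6(q)$, the group $D$ normalizes two opposite unipotent radicals $J(\Delta_i)$ and $J(-\Delta_i)$. Each $J(\Delta)$ is the space of symmetric tensors in $E\otimes E$, where $E$ is the natural $D$-module or its dual. The root subgroups for $\Delta$ are spanned by the tensors $e\otimes e$, with $e$ running through a basis of $E$.

We claim that the $\la m\ra$-conjugates of any non-trivial element of these root subgroups generate $J(\Delta)$. Identify $E$ with $\F_{q^3}$, and $J(\Delta)$ with $\F_{q^3}\oplus\F_{q^3}$ by $e\otimes e\mapsto(e^2,e^{1+q})$. Up to inversion, $m$ acts as $(\lambda^2,\lambda^{-q^2})$, so both summands are irreducible. If they were isomorphic, then $-2$ would be a power of $p$ modulo $q^2+q+1$. One of $-2,-2q,-2q^2$ would then be congruent to a power of $p$ smaller than $q$. But their least positive residues are $q^2+q-1$, $q^2-q+1$ and $2q+2$. The claim follows.

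Let $t$ be the involution \eqref{inv} for the roots $\e_1-\e_4$ and $\e_2$, with $\delta=\e_1-\e_2$; in ${}^2E_6(q)$ take $c_2\notin\F_q$. It acts on the three roots of $\Delta_2$ as follows:
\[
\begin{array}{c|ccc}
\gamma & \e_2-\e_4 & \e_2+\e_4 & -\e_1-\e_3\\ \hline
\gamma^t & -\e_1-\e_2 & \e_1-\e_2 & -\e_3-\e_4
\end{array}
\]
Take $m$ to be a companion matrix, so that it carries the first root subgroup of the top row to the second, and the second to the third. Choose $1\ne u\in U_{\e_1-\e_2}$, and put $x=mu$ and $v=u^t\in U_{\e_2+\e_4}$.

By the last column, $v^m$ commutes with its conjugate under $t$. By the first column, $v^{m^{-1}}$ does not. A mirror would send $v^m$ to the inverse of $v^{m^{-1}}$, so there is none.

By the claim, $X$ contains $J(\Delta_2)$. The bottom row meets both $\Delta_3$ and $-\Delta_3$, so $X$ also contains $\la J(\Delta_3),J(-\Delta_3)\ra=Sp_6(q)$. Conjugating its subgroups $U_{\pm(\e_1+\e_2)}$ by $t$ gives $U_{\pm(\e_2-\e_4)}\le X$. Now
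\[
\e_2-\e_4,\quad \e_4-\e_3,\quad \e_3,\quad -\tfrac12(\e_1+\e_2+\e_3+\e_4)
\]
is a simple system, whose last three roots belong to this $Sp_6(q)$. Hence $F_4(q)\le X$. When $G={}^2E_6(q)$, it follows from $t\in X$ that $h_{\e_2}(c_2)\in X$. This element multiplies the parameter of some short root subgroup by a scalar outside $\F_q$. So $X$ contains the whole of that subgroup, and $X=G$.

\subsection{Groups of rank two}
Let $G$ be $G_2(q)$ with $q\ge5$, ${}^3D_4(q)$, or ${}^2F_4(q)$ with $q\ge8$. For these groups the two simple root subgroups $U_a,U_b$ generate a Sylow $p$-subgroup $U$ (see \cite{AVM}). Label them so that $b$ is long in $G_2(q)$, $b$ is short in ${}^3D_4(q)$, and $U_b$ is abelian in ${}^2F_4(q)$. Then $U_b\cong\F_N$ with $N\ge5$, and $U_a/\Phi(U_a)\cong\F_q$.

Let $c$ be a root perpendicular to $b$, so that $\la U_{\pm c}\ra\cong SL_2(q)$ centralizes $U_b$. Put $n=n_c(1)h_a(-1)$, omitting the second factor if $q$ is even. This is an involution as in \eqref{inv}. It inverts $U_b$, and acts on the roots as $-s_b$, where $s_b$ is the reflection in $b$. As $G$ is of adjoint type, its Cartan subgroup has an element $m$ that centralizes $U_a$ and acts on $U_b$ as a generator $\lambda$ of $\F_N^*$. Then $m^n$ also acts as $\lambda$ on $U_b$. On $U_a/\Phi(U_a)$ it acts as a generator of $\F_q^*$, namely $\lambda^{-1}$, or the norm of $\lambda^{-1}$ in ${}^3D_4(q)$. Put
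\[
x=mu,\quad t=nv,\qquad\text{where } u\in U_a\setminus\Phi(U_a),\quad 1\ne v\in U_b .
\]

We have $m^t=m^nv'$ with $1\ne v'\in U_b$, so the derived group of $\la m,m^t\ra$ is $U_b$. A mirror would normalize $U_b$ and invert $m$, contrary to Lemma~\ref{field}(i). Further, $X$ contains $U_b$, hence $n$, and hence the $\la m^n\ra$-conjugates of $u$, which generate $U_a$. So $X$ contains $U$ and $U^n$. These contain the unipotent radicals of two opposite parabolic subgroups, and therefore $X=G$.

\subsection{Groups of rank one}
Let $G$ be ${}^2B_2(q)$ or ${}^2G_2(q)$ with $q>p$, and let $x$ have order $k=q+\sqrt{pq}+1$. By \cite{Suz,Kl}, the only maximal subgroup containing $x$ is $N_G(\la x\ra)$, and it has $k$ involutions. All involutions of $\Aut(G)$ are inner, since $|\Out(G)|$ is odd. In ${}^2B_2(q)$, each of the $(q^2+1)(q-1)$ involutions commutes with $q-1$ involutions. In ${}^2G_2(q)$, each of the $q^2(q^2-q+1)$ involutions has centralizer $2\times PSL_2(q)$, and so commutes with $q^2-q+1$ involutions. As $k<q^2$, some involution $t$ commutes with no involution of $N_G(\la x\ra)$. Lemma~\ref{count} applies to $(x,t)$.

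\section{Proof of Theorem \ref{main} for the classical groups}\label{class}

We use the same letter for an isometry and for its image modulo scalars.

\subsection{Linear, unitary and symplectic groups}
Let $G$ be $PSL_n(q)$, $PSU_n(q)$ or $PSp_n(q)$ with $n\ge4$. We may assume $(n,q)\ne(4,2)$, because $PSL_4(2)\cong A_8$, $PSU_4(2)\cong PSp_4(3)$ and $Sp_4(2)'\cong PSL_2(9)$.

To treat the three types together, let $\K$ be $\F_q\times\F_q$, $\F_{q^2}$ or $\F_q$ respectively, with its usual conjugation over $\F_q$. Then $GL_n(q)$, $GU_n(q)$ or $Sp_n(q)$ is the isometry group of a skew-hermitian form on $V=\K^n$, alternating in the last case. An isotropic vector $a$ defines the transvection
\[
T_a\colon w\mapsto w+(w,a)a,
\]
and $T_a^g=T_{ag}$ for every isometry $g$. Write $V=\la e,f\ra\perp W$, with $e,f$ isotropic and $(e,f)=1$. Put $d=n-2$ and $u=T_e$.

We have $C_G(u)=Q\rtimes M$. Here $Q=O_p(C_G(u))$ is the unipotent radical of the stabilizer of $\K e$, and $M=C_G(T_e,T_f)$ consists of the isometries of $W$ that lie in $G$. Let $S\le M$ be the group of isometries of $W$ of determinant $1$, and let $Z\cong\F_q$ be the root subgroup containing $u$. Sending $g\in Q$ to the $W$-component of $fg$ identifies $Q/Z$ with the $M$-module $W$. Moreover $Z=Q'$, unless $G$ is symplectic and $q$ is even.

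\begin{lemma}\label{cyclic}
Suppose that $n\ge5$ or that $q$ is even. Then $M$ has a $p'$-element $m$ with $C_W(m)=0$ such that $W$ is generated, as an $\F_p\la m\ra$-module, by an isotropic vector $a$.
\end{lemma}

\begin{proof}
We take $m$ in a Singer torus, acting by field multiplications as follows.
\[
\begin{array}{|l|l|l|}
\hline
G & W & \text{orders of the multipliers}\\ \hline
PSp_n(q) & \F_{q^d} & q^{d/2}+1\\
PSU_n(q),\ n\text{ odd} & \F_{q^{2d}} & (q^d+1)/(n,q+1)\\
PSU_n(q),\ n\ge6\text{ even} & \F_{q^{2d-2}}\perp\F_{q^2} & q^{d-1}+1,\ \ q+1\\
PSL_n(q) & \F_{q^d}\oplus\F_{q^d} & (q^d-1)/(n,q-1)\\
PSU_4(q),\ q\text{ even} & \F_{q^2}\oplus\F_{q^2} & q^2-1\\ \hline
\end{array}
\]
In row 3 the multipliers are chosen so that $\det m=1$. The denominators in rows 2 and 4 ensure that $m\in G$. In rows 4 and 5 the summands are totally isotropic and the multipliers are mutually inverse. By Lemma~\ref{field}, in each row the summands are irreducible, non-trivial and non-isomorphic.

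It remains to find an isotropic $a$ with no zero component. This is clear in rows 1 and 2. In row 3, take components with opposite non-zero norms. In row 4, take a non-zero vector and a non-zero linear form vanishing on it. In row 5, note that $W$ has $q+1>2$ isotropic points.
\end{proof}

\subsubsection*{Case 1: $q$ even}
Take $m$ and $a$ from Lemma~\ref{cyclic}. The element
\[
v=T_eT_aT_{e+a}\colon w\mapsto w+(w,e)a+(w,a)e
\]
lies in $Q$ and has image $a$ in $W$. Put $y=mv$. As $1-m$ is invertible on $W$, we have $y=m^gT_{ce}$ for some $g\in Q$ and $c\in\F_q$. If $c\ne0$, replace $e,f,a$ by $ce,c^{-1}f,c^{-1}a$, which does not change $v$. So we may assume that $c$ is $0$ or $1$. Put
\[
x=m^gT_e,\qquad t=T_{e+f}T_a .
\]
Then $y$ and $T_e$ are powers of $x$, and $T_{e+f}$ interchanges $e$ and $f$. Also $fy=f+a$ and $fy^{-1}=f+a'$, where $a'=am^{-1}$.

The group $X$ contains, in turn,
\[
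T_e,\quad T_f=T_e^t,\quad T_{e+f}=T_e^{T_f},\quad T_a=T_{e+f}t,\quad T_{e+a}=T_f^{\,yT_{e+f}} .
\]
A mirror fixes the first four of these and sends the last to $T_{e+a'}$. It also normalizes $Q$, so it sends $v$ to an element $T_eT_aT_{e+a'}$ of $Q$. The action on $e^\perp/\K e$ then shows that $T_a=T_{a'}$. Thus $m$ preserves $\K a$, which is impossible because $a$ generates $W$. So there is no mirror.

Since $X$ contains $v$ and $m$, we have $(X\cap Q)Z=Q$. If $Z=Q'$, this gives $Q\le X$. If $G$ is symplectic, it gives $[Q,m]\le X$. In that case $m$ preserves a quadratic form of minus type which polarizes to the given form and vanishes at $e$ and $f$. The group $[Q,m]$ is the unipotent radical of the stabilizer of $\la e\ra$ in $\Omega^-_n(q)$, so together with its conjugate under $T_{e+f}$ it generates $\Omega_n^-(q)$. This group is transitive on the non-zero singular vectors, so $X$ contains every $T_{ce}$, and again $Q\le X$. In all cases $X\ge\la Q,Q^t\ra=G$.

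\subsubsection*{Case 2: $q$ odd and $n\ge5$}
Take $m$ and $a$ from Lemma~\ref{cyclic}, let $g\in Q$ have image $a$, and put $x=m^gu$. Let $t\in G$ be an involution that interchanges $\K e$ and $\K f$ and is not scalar on $W$. In the symplectic case we can take an isometry with square $-1$, and otherwise the product of a reflection of $\la e,f\ra$ and a reflection of $W$.

By Dickson's theorem \cite[Theorem 2.8.4]{Gor}, two non-commuting transvections of $SL_2(q)$ generate a subgroup containing $-1$. So $\la u,u^t\ra$ contains the element $z$ that is $-1$ on $\la e,f\ra$ and $1$ on $W$. It centralizes $m$ and inverts $Q/Z$, so $[m^g,z]$ is an element of $Q$ with image $2a(m-1)$. As $m-1$ is invertible,
\begin{equation}\label{image}
\text{the image of $\la x,u^t\ra\cap Q$ in $W$ contains $a\F_p[m]$.}
\end{equation}
Hence $\la x,u^t\ra$ contains $Q$, and also the opposite radical $Q^{u^t}$. Thus $G=\la x,u^t\ra$.

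Replacing $t$ by $t^h$ with $h\in S$ does not change $u^t$, so every pair $(x,t^h)$ generates $G$. Suppose each of them has a mirror. All these mirrors invert $x$ and $u^t$, so they are equal to one automorphism $\alpha$. This fixes every $t^h$. It therefore centralizes $[S,t]$, which equals $S$ because $S$ is quasisimple. Thus on $C_G(u)/Q\cong M$ the automorphism $\alpha$ inverts $m$ and centralizes the normal subgroup $S$. It follows that $m^2$ centralizes $S$, and so is scalar on $W$. Then $W=\K a+\K am$, contradicting $d\ge3$. So one of the pairs $(x,t^h)$ is chiral.

\subsubsection*{Case 3: $q$ odd and $n=4$}
Now $S\cong SL_2(q)$, and $W$ is a sum of one or two natural modules. So $W=aA$ for some vector $a$, where $A=M_2(\F_q)$. Choose non-commuting $m,j\in S$ of orders $q+1$ and $4$. As $\F_p[m]\cong\F_{q^2}$, they generate the ring $A$. Put $c=mj-jm$, a non-zero matrix of trace $0$.

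Commutation in $Q$ gives a non-degenerate, $S$-invariant, alternating form $\phi\colon W\times W\to Z\cong\F_q$. The linear form $b\mapsto\phi(a,ab)$ on $A$ is non-zero and vanishes on the scalars. Since the $S$-conjugates of $c$ span the matrices of trace $0$, it is non-zero at one of them. Replacing $a$ by an image under $S$, we may assume that $\phi(a,ac)\ne0$.

Put $x=m^gu$, where $g\in Q$ has image $a$. Let $t$ act as $e\mapsto f\mapsto-e$, and as $j$ on $W$. Then $t$ is an involution of $G$, and $t=(uu^tu)j$, so $j\in X$. The proof of \eqref{image} still applies, and shows that $X\cap Q$ maps onto $aA=W$. Hence $X\ge\la Q,Q^t\ra=G$.

A mirror $\alpha$ inverts $uu^tu$ and therefore $j$. It normalizes $Q$ and $M$ and inverts $m^g$. So it inverts $m$ and fixes $g$ modulo $C_Q(m)=Z$; that is, it fixes $a$. The automorphism it induces on $A$ fixes the scalar $\tau=m+m^{-1}$, which generates $\F_q$. It sends $m$ to $\tau-m$ and $j$ to $-j$, so it also fixes $c$. Thus $\alpha$ is $\F_q$-linear on $W$, hence on $Z$, and it fixes $\phi(a,ac)\ne0$. So $\alpha$ centralizes $Z$, although it inverts $u$. This contradiction shows that $(x,t)$ is chiral.

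\subsection{Orthogonal groups}
Let $G=P\Omega(V)$, where $V$ has dimension $n\ge7$ and quadratic form $\kappa$, with $q$ odd if $n$ is odd. Write
\[
V=\la e,f\ra\perp W,\qquad W=W_0\perp W_1,
\]
where $e,f$ is a hyperbolic pair, $\dim W_0$ is $1$ or $2$, and $W_1$ has minus type and dimension $2k\ge4$. Identify $W_1$ with $\F_{q^{2k}}$ so that $\kappa(w)=\Tr(w^{1+q^k})$, the trace being from $\F_{q^k}$ to $\F_q$. Let $m\in\Omega(W_1)$ be multiplication by an element $\lambda$ of order $(q^k+1)/(2,q-1)$. By Lemma~\ref{field}(ii), $m$ is irreducible on $W_1$ over $\F_p$.

For $0\ne b\in W_1$ and $\xi,\eta\in\F_q$, writing $\delta=b^{1+q^k}$, we have
\[
\kappa(\xi b+\eta bm)=\Tr(\delta)(\xi^2+\eta^2)+\Tr\big(\delta(\lambda+\lambda^{-1})\big)\xi\eta .
\]
As $\lambda+\lambda^{-1}\notin\F_q$, the two traces take every pair of values other than $(0,0)$. So we can make the following choices.
\begin{itemize}
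\item If $n$ is even, take a basis $a,a'$ of $W_0$ with $\kappa(a)=\kappa(a')$, and take $b$ so that $a\mapsto b$, $a'\mapsto bm$ is an isometry. Let $c\in W_1$ be non-singular and perpendicular to $b$ and $bm$.
\item If $n$ is odd, let $W_0=\la a\ra$, and take $b$ so that $a\mapsto b$ is an isometry and $b\perp bm$. Let $c=bm$.
\end{itemize}
Let $\sigma$ be the involution that interchanges $W_0$ with its image by this isometry, and is trivial on the orthogonal complement of their sum. Writing $r_w$ for the reflection in $w$, put
\[
t=(-1)^n\sigma\, r_c\, r_{e+\mu f}\qquad(\mu\in\F_q^*).
\]
The factors commute, so $t$ is an involution, and it interchanges $\la e\ra$ and $\la f\ra$. For $q$ even, $t\in\Omega(V)$ because $\dim[V,t]=4$. For $q$ odd, $\det t=1$, and we choose $\mu$ to make the spinor norm trivial.

For $Y\le W$, let $Q_e(Y)\cong Y$ be the group of Eichler transformations
\[
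v\mapsto v+(v,e)w-(v,w)e-\kappa(w)(v,e)e\qquad(w\in Y),
\]
and define $Q_f(Y)$ likewise. Then $Q_e(W)$ and $Q_f(W)$ are opposite unipotent radicals. Let $u\in Q_e(W)$ correspond to $a$, and put $x=mu$.

Since $at=\pm b$, the $\la m\ra$-conjugates of $u^t$ generate $Q_f(W_1)$. Conjugating by $t$ gives $Q_e(W_1t)$. Now $c\in W_1\cap W_1t$, and $W_1+W_1t=W$ because $W_0\cap W_0t=0$. So the $\la m\ra$-conjugates of $Q_e(W_1t)$ generate $Q_e(W)$. Conjugating by $t$ gives $Q_f(W)$, and hence $X=G$.

A mirror normalizes each of the subgroups just constructed. In particular it does not involve triality, so it is induced by a semilinear similarity $g$ of $V$ \cite[Section 2.1]{KL}, and $g$ preserves $\la e\ra$, $\la f\ra$ and $W$. We have $t^g=\pm t$. Also $m^g=m^{-1}$ and $u^g=u^{-1}$, with no sign, since these maps fix $e$. Hence $g$ preserves
\[
W_1=[V,m],\quad W_0,\quad \la a\ra=W\cap[V,u],\quad \la b\ra=\la a\ra t,
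\]
and so it sends $\la bm\ra$ to $\la bm^{-1}\ra$. If $n$ is even, then $g$ preserves $W_0t=\la b,bm\ra$. If $n$ is odd, then $t^g=t$ by determinants, and $g$ preserves $C_{W_1}(t)=\la bm\ra$. Either way $bm^{-1}\in\la b,bm\ra$. This is impossible, because $\lambda$ has degree $2k>2$ over $\F_q$. So $(x,t)$ is chiral.

\section{Proof of Theorem \ref{main} for the alternating groups}\label{alt}

As $A_5\cong PSL_2(5)$ and $A_6\cong PSL_2(9)$, we may assume $n\ge8$, so that $\Aut(A_n)=S_n$. We check Jones's generators, using the fact that $3$-cycles generating a transitive group generate $A_n$.

For $n$ even, let $x=(2,3,\dots,n)$ and $t=(1,2)(3,4)$. The commutator of $t$ and $t^{x^3}=(1,5)(6,7)$ is a $3$-cycle on $\{1,2,5\}$, whose $\la x\ra$-conjugates generate $A_n$. A mirror would fix $1$, hence $2$, and so send $3$ to $n$. It could not then commute with $t$.

For $n$ odd, let $x=(1,2,\dots,n)$ and $t=(1,2)(3,6)$. The commutator of $t$ and $t^{x^2}=(3,4)(5,8)$ is a $3$-cycle on $\{3,4,6\}$, and again $X=A_n$. A mirror would have the form $i\mapsto c-i\pmod n$, and would preserve both $\{1,2\}$ and $\{3,6\}$. This gives $3\equiv c\equiv9\pmod n$, which is false.

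\section{Proof of Theorem \ref{main} for the sporadic groups}\label{spor}

We include $G_2(3)$, $G_2(4)$ and ${}^2F_4(2)'$ here. Facts about conjugacy classes, centralizers and maximal subgroups are taken from the Atlas \cite{Atlas}.

\subsection{The groups $M_{11}$, $M_{23}$ and $McL$}
These have standard generators $a,b$, with $a$ an involution and $ab$ of order $11$, $23$ and $11$ respectively \cite{Wil}. No element of that order is conjugate to its inverse in $\Aut(G)$. So $(ab,a)$ is a chiral pair.

\subsection{The groups $M_{12}$, $M_{22}$, $J_2$ and $G_2(3)$}
We apply Lemma~\ref{count}, with $x$ of order $11$, $11$, $7$ and $13$ respectively. The table lists the subgroups to be avoided. An entry $H\ (k\cdot l)$ stands for $k$ subgroups of type $H$, with $l$ involutions each. In each case the total is less than the number $i_2(G)$ of involutions of $G$.
\[
\begin{array}{|l|l|l|r|r|}
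\hline
G & \text{subgroups }C_G(\alpha) & \text{maximal overgroups} & \text{total} & i_2(G)\\ \hline
M_{12} & 2\times A_5\ (11\cdot31) & M_{11}\ (2\cdot165) & 726 & 891\\
 & & PSL_2(11)\ (1\cdot55) & & \\ \hline
M_{22} & 2^4{:}5{:}4\ (11\cdot35) & PSL_2(11)\ (1\cdot55) & 440 & 1155\\ \hline
J_2 & 2^2\times A_5\ (7\cdot63) & PSU_3(3)\ (2\cdot63) & 959 & 2835\\
 & PGL_2(7)\ (7\cdot49) & PGL_2(7)\ (1\cdot49) & & \\ \hline
G_2(3) & SO_4^+(3)\ (13\cdot91) & PSL_3(3){:}2\ (2\cdot351) & 1976 & 7371\\
 & & PSL_2(13)\ (1\cdot91) & & \\ \hline
\end{array}
\]

\subsection{The remaining groups}
Each remaining group is generated by an involution and an element $y$ of order $3$. Woldar \cite{Wol} proved this for all sporadic groups other than $M_{11}$, $M_{22}$, $M_{23}$ and $McL$. For $G_2(4)$ see \cite{LM}, and for ${}^2F_4(2)'$ see \cite{Atlas}. In $J_3$ we use the standard generators \cite{Wil}, for which $y$ is in class $3A$ and $C_G(y)=3\times A_6$. In the other groups the class of $y$ does not matter.

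The centralizer $C_G(y)$ is insoluble, so that Lemma~\ref{roots}(iii) applies, except in the following cases.
\begin{itemize}
\item In $J_1$ it is $3\times D_{10}$, and Lemma~\ref{roots}(i) applies.
\item For the classes $3B$ of $Suz$ and $Th$, $3B,3C,3D$ of $Fi_{22}$, $3B,3D$ of $Fi_{23}$ and $3D$ of $Fi_{24}'$, it has non-abelian Sylow $2$-subgroups. Again Lemma~\ref{roots}(i) applies.
\item In ${}^2F_4(2)'$ it is the subgroup $3^{1+2}{:}4$ of $SU_3(2)$. Lemma~\ref{roots}(ii) applies, with $c$ of order $4$ and $d$ an involution other than $c^2$.
\end{itemize}

By the classification of the finite simple groups, Theorem~\ref{main} is now proved.

\section{Concluding remarks}

The construction in Section~\ref{class} shows where dimension $3$ is different. There $W$ has dimension $1$ over $\K$. For even $q$ it has no isotropic generator, and for odd $q$ the group $S$, which supplies the freedom in choosing $t$, is trivial.

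The proof involves no new machine computation. Section~\ref{spor} does rely on published tables and generating pairs, some of which were first obtained by computer.

\end{document}
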